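\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\wG}{\widehat{\Gamma}}

\begin{document}

\title{Graphs that quasiconformal mappings compress to dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $d\in(1,2)$ we construct a continuous function $f\colon[0,1]\to[0,1]$ such that Hausdorff $d$-measure on its graph projects to a positive multiple of Lebesgue measure, every level set has positive finite $(d-1)$-measure, and a planar quasiconformal map of the least possible dilatation $d/(2-d)$ takes the graph to a set of dimension $1$. For $d=2$, where no planar map can do this, we use a quasiconformal map of $\R^3$. This answers two questions of Romney. Along the way we show that a quasiconformal map of $\R^{n+1}$ can send almost all of a hyperplane to a set of arbitrarily small dimension. In the opposite direction, homogeneous Ahlfors regular graphs are minimal for conformal dimension.
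\end{abstract}

\maketitle

\section{Introduction}

A metric space is \textit{minimal for conformal dimension} if no quasisymmetric mapping lowers its Hausdorff dimension; see \cite{MT} for background. Binder--Hakobyan--Li \cite{BHL} proved that the Brownian graph and certain self-affine graphs are minimal. They conjectured the same for the graph $\Gamma(f)$ of any continuous function whose level sets have dimension $\dim_H\Gamma(f)-1$ for a set of levels of positive measure.

Romney \cite{Rom24} disproved this with graphs of dimension $2-1/n$ that are quasisymmetric to abstract metric spaces of dimension $1$. By gluing these he also obtained a graph of dimension $2$ and conformal dimension $1$. He left two questions. Can the map be a quasiconformal homeomorphism of $\R^2$ or $\R^3$ \cite[Remark 1.4]{Rom24}? And must a graph of dimension $d$ be minimal if it is \textit{homogeneous}, meaning that $\H^d(\Gamma(f|_I))$ is comparable to $|I|$ for all intervals $I\subset[0,1]$ \cite[Question 1.6]{Rom24}? Here $\H^d$ is Hausdorff measure and $|\cdot|$ is Lebesgue measure.

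We answer both questions. What can be done in the plane is limited by Astala's theorem \cite{Ast}: if $g\colon\R^2\to\R^2$ is $K$-quasiconformal and $X$ is compact with positive dimension, then
\begin{equation}\label{eq:astala}
\frac1{\dim_H g(X)}-\frac12\le K\left(\frac1{\dim_H X}-\frac12\right).
\end{equation}
Thus passing from dimension $d$ to dimension $1$ requires dilatation at least
\[K_d=\frac{d}{2-d}.\]
Our first theorem attains this bound with a homogeneous graph.

\begin{thm}\label{thm:plane}
Let $1<d<2$ and $K'>K_d^2$. There are a continuous function $f\colon[0,1]\to[0,1]$ and constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(1)] $\H^d(\Gamma(f|_X))=c|X|$ for every Borel set $X\subset[0,1]$.
\item[(2)] $C^{-1}\le\H^{d-1}(f^{-1}(a))\le C$ for every $a\in[0,1]$.
\item[(3)] A $K_d$-quasiconformal map of $\R^2$ takes $\Gamma(f)$ to a set of Hausdorff dimension $1$. More generally, for every $K\ge1$, the minimum of $\dim_H g(\Gamma(f))$ over $K$-quasiconformal maps $g$ of $\R^2$ is
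\[\max\left\{1,\frac{2d}{K(2-d)+d}\right\}.\]
\item[(4)] A $K'$-quasiconformal map of $\R^2$ takes $\Gamma(f)$ to an arc of finite length.
\end{itemize}
\end{thm}

By \eqref{eq:astala}, planar maps cannot lower the dimension of a graph of dimension $2$. One more coordinate is enough.

\begin{thm}\label{thm:two}
There is a continuous function $f\colon[0,1]\to[0,1]$ such that $\dim_H\Gamma(f)=2$ and $\dim_H f^{-1}(a)=1$ for every $a\in[0,1]$, while a quasiconformal map of $\R^3$ takes $\Gamma(f)\times\{0\}$ to an arc of $\sigma$-finite length, and so of Hausdorff dimension $1$.
\end{thm}

The obstacle to such a result, pointed out in \cite{Rom24}, was the lack of a Euclidean version of the singular quasisymmetric maps of \cite{Rom19}. We supply one in all dimensions.

\begin{thm}\label{thm:space}
For all $n\ge2$ and $\delta>0$ there are a quasiconformal map $g$ of $\R^{n+1}$ and a Borel set $E\subset\R^n\times\{0\}$ of full $n$-dimensional measure with $\dim_H g(E)\le\delta$.
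\end{thm}

The case $n=1$ is due to Tukia \cite{Tuk}. With an abstract metric space as target, the statement is due to Romney \cite{Rom19} and was refined by Qiu--Wang \cite{QW}. The closest Euclidean result is that of Ntalampekos--Romney \cite{NR}, who solved Gehring's inverse absolute continuity problem for $n=2$ by obtaining $\H^2(g(E))=0$. They left open the case $n\ge3$, and also whether $\dim_H g(E)<1$ is possible.

The next two results show where such examples must stop. The graph $\Gamma$ is \textit{Ahlfors $d$-regular} if $\H^d(\Gamma\cap B(z,r))$ is comparable to $r^d$ for $z\in\Gamma$ and $0<r\le1$.

\begin{thm}\label{thm:minimal}
Let $f\colon[0,1]\to\R$ be continuous.
\begin{itemize}
\item[(1)] If $\Gamma(f)$ is homogeneous and Ahlfors $d$-regular, it is minimal for conformal dimension.
\item[(2)] In every case, no quasisymmetric mapping lowers the Assouad dimension of $\Gamma(f)$.
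\end{itemize}
\end{thm}

\begin{prop}\label{prop:length}
Let $f\colon[0,1]\to\R$ be continuous and $d=\dim_H\Gamma(f)$. If some quasisymmetric image of $\Gamma(f)$ has finite length, then $d<2$. If its image under a $K$-quasiconformal map of $\R^2$ has finite length, then $K-1\ge(K_d^2-1)/2$.
\end{prop}

Our conventions are the usual ones. A homeomorphism $g$ between metric spaces is \textit{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $\dist(x,y)\le t\dist(x,z)$ implies $\dist(g(x),g(y))\le\eta(t)\dist(g(x),g(z))$. For an invertible matrix put $\kappa(A)=\|A\|\|A^{-1}\|$. An orientation-preserving homeomorphism $g\in W^{1,n}_{\rm loc}$ of $\R^n$ is \textit{$K$-quasiconformal} if $\kappa(Dg)\le K$ almost everywhere. Such maps are quasisymmetric and locally H\"older continuous, and a nonconstant locally uniform limit of them is quasiconformal, with the same $K$ when $n=2$ \cite{Hei,Vai}.

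In Section \ref{sec:model} we build a discontinuous model function by rearranging binary digits. We compress its graph by nested radial stretchings, the device behind the extremal examples in \cite{Ast,UT}. In Section \ref{sec:fn} we remove the jumps by repeatedly sliding a very short piece of the graph into the middle of the largest one. Section \ref{sec:space} constructs the maps in space. The idea of shrinking a central region and folding the collar around it comes from \cite{NR}, and our folds are a piecewise affine form of Nash--Kuiper corrugations. The new point is that distortion $\Lambda$ can be undone almost everywhere on a hyperplane at a cost polynomial in $\Lambda$. The proofs are completed in Section \ref{sec:proof}.

\begin{rem}
The introduction of \cite{NR} cites a lower bound of Heinonen--Koskela \cite[Theorem A]{HK} as excluding images of arbitrarily small dimension; we have not consulted \cite{HK} directly. For fixed dilatation there is certainly a positive lower bound, since $g^{-1}$ is H\"older continuous. In Theorem \ref{thm:space} the dilatation tends to infinity as $\delta\to0$, and the theorem shows that no lower bound independent of the dilatation exists.
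\end{rem}

For images of finite length, Theorem \ref{thm:plane}(4) and Proposition \ref{prop:length} determine the critical value of $K-1$ only within a factor of $2$.

\begin{ques}
What is the infimal $K$ for which a $K$-quasiconformal map of the plane takes some graph of Hausdorff dimension $d$ to an arc of finite length?
\end{ques}

\section{Constructing the planar model}\label{sec:model}

\subsection{The model function}
Fix $d\in(1,2)$. For a large integer $L$ and $k\ge0$, set
\[N_k=Lk^2,\qquad s_k=\lfloor dN_k/2\rfloor,\qquad t_k=N_k-s_k,\qquad r_k=2^{-N_k}.\]
For $k\ge1$ let $a_k=s_k-s_{k-1}$ and $b_k=t_k-t_{k-1}$. We take $L$ so large that $4\le b_k\le a_k$ for all $k$. Split $\{N_{k-1}+1,\dots,N_k\}$ into the block $A_k$ of its first $a_k$ elements and the block $B_k$ of its last $b_k$ elements. Let $A=\bigcup A_k$ and $B=\bigcup B_k$.

Define an injection $\sigma\colon\N\to\N$ as follows. On $A$ it is the increasing bijection onto $B$, and on $B_k$ it is $j\mapsto j-b_k\in A_k$. For $\omega\in\{0,1\}^\N$ put
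\[\Pi(\omega)=\Big(\sum_j\omega_j2^{-j},\ \sum_j\omega_{\sigma(j)}2^{-j}\Big),\]
and let $F$ be the image of $\Pi$. Prescribing the first $N_k$ digits of both coordinates amounts to prescribing $\omega$ on the first $s_k$ elements of $A$ and the first $s_k$ elements of $B$. This gives a cover $\Q_k$ of $F$ by $4^{s_k}\asymp r_k^{-d}$ dyadic squares of side $r_k$.

Let $\rho_k=2^{b_k}r_k=2^{-a_k}r_{k-1}$. Up to a common translation, the children in $\Q_k$ of a given square of $\Q_{k-1}$ have centers
\[\big(\rho_k i+r_ku(l),\ \rho_k l+r_kv(i)\big),\qquad 0\le i,l<2^{a_k},\]
where $0\le u,v<2^{b_k}$. Here $v(i)$ consists of the last $b_k$ digits of $i$. Since $t_{k-1}\le s_{k-1}$, the integer $u(l)$ consists of digits fixed by the parent, followed by some leading digits of $l$; either group may be empty. Hence $|u(l+1)-u(l)|\le1$. Two distinct centers are therefore at distance at least $\rho_k/2$: use the second coordinate if $i=i'$ or $|l-l'|\ge2$, and the first coordinate otherwise.

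For $Q\in\Q_k$, let $\Delta(Q)$ be the concentric closed disk of radius $r_k$. For $k\ge1$, let $\Delta^*(Q)\supset\Delta(Q)$ be the one of radius $\rho_k/5$. The disks $\Delta^*$ of the children of $Q$ are disjoint and lie in the interior of $\Delta(Q)$. In particular, $\Pi$ is injective and $F=\bigcap_k\bigcup_{Q\in\Q_k}\Delta(Q)$.

Define $\varphi\colon[0,1]\to[0,1]$ by $(x,\varphi(x))=\Pi(\omega)$, where $\omega$ is the binary expansion of $x$, terminating if there is a choice. Then $\varphi$ is right-continuous with left limits, and it jumps exactly at the dyadic rationals in $(0,1)$. The set $F\setminus\Gamma(\varphi)$ is countable. For a right-continuous function $u$ with left limits, let $\wG(u)$ be the arc formed by $\Gamma(u)$ and the closed vertical segments spanning its jumps.

\begin{lemm}\label{lemm:model}
There are $c_0,c_1\in(0,\infty)$ such that $\H^d(\Gamma(\varphi|_X))=c_0|X|$ for all Borel sets $X\subset[0,1]$, and $c_1\le\H^{d-1}(\varphi^{-1}(a))\le2c_1$ for all $a\in[0,1]$. Moreover, $\H^{d-1}(I\cap\varphi^{-1}(a))\to0$ as the length of the interval $I$ tends to $0$, uniformly in $a$ and in the position of $I$.
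\end{lemm}

\begin{proof}
The covers $\Q_k$ give $\H^d(F)<\infty$. Let $\mu$ be the image under $\Pi$ of the fair coin-tossing measure. A set $U$ of diameter $r\in[r_k,r_{k-1})$ meets at most $C(1+r/\rho_k)^2$ squares of $\Q_k$, so
\[\mu(U)\le C4^{-s_k}+C4^{-s_{k-1}}(r/r_{k-1})^2\le Cr^d.\]
Thus $\H^d(F)>0$. Up to countable sets, the graphs of $\varphi$ over dyadic intervals of equal length are translates of one another. The first claim follows.

Up to a countable set, $\varphi^{-1}(a)$ is a union of translates of
\[Z=\Big\{\sum_{j\notin\sigma(\N)}\omega_j2^{-j}:\omega_j\in\{0,1\}\Big\},\]
one for each binary expansion of $a$. The complement of $\sigma(\N)$ consists of the first $a_k-b_k$ elements of each $A_k$. Let $e(m)$ count its elements up to $m$. Then $e(m)-(d-1)m$ lies in $[-2,0]$ when $m=N_k$, and between consecutive such values it first increases and then decreases. So it is always at least $-2$. Covering at the scales $r_k$ and applying the mass distribution principle, we find that $c_1=\H^{d-1}(Z)$ is finite and positive. The last claim holds because $\H^{d-1}|_Z$ is finite and has no atoms.
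\end{proof}

\subsection{The model map}
Let $K>1$. Call a $C^1$ homeomorphism $g$ of $\R^2$ \textit{$K$-admissible with singular set $\Sigma$} if it is the identity outside $\Delta([0,1]^2)$, the set $\Sigma$ is compact, $Dg=0$ on $\Sigma$, and $\det Dg>0$ and $\kappa(Dg)<K$ off $\Sigma$. Such a map is Lipschitz and $K$-quasiconformal. Put
\[\alpha(K)=1+(K-1)(1-d/2),\qquad\text{so that}\quad\alpha(K_d)=d,\quad\alpha(K_d^2)=K_d.\]

\begin{prop}\label{prop:G}
There is a $K$-admissible map $G$ with singular set $F$ such that:
\begin{itemize}
\item[(1)] On each disk $\Delta(Q)$ we have $G=S_Q\circ G_Q$, where $S_Q$ is a homothety and $G_Q$ is a $K$-Lipschitz $C^1$ homeomorphism equal to the identity outside $\Delta(Q)$.
\item[(2)] $\dim_H G(F)\le d/\alpha(K)$.
\item[(3)] If $K>K_d^2$, then $\H^1(G(\wG(\varphi)))<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Since $\rho_k/(5r_k)>2^{b_k-3}$, there is a continuous function $\chi_k$ supported in $[r_k,\rho_k/5]$ with $0\le\chi_k<K-1$ and $\int\chi_k(t)\,dt/t=(K-1)(b_k-3)\log2$. On the disk $\Delta^*(Q)$, for $Q\in\Q_k$ with center $z_Q$, let
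\[R_k(z)=z_Q+(z-z_Q)\exp\Big(-\int_{|z-z_Q|}^\infty\chi_k(t)\frac{dt}{t}\Big),\]
and let $R_k$ be the identity elsewhere. This is a $C^1$ diffeomorphism with $\|DR_k\|\le K$, and on these disks $\kappa(DR_k)=1+\chi_k(|z-z_Q|)<K$.

On each $\Delta(Q)$, $Q\in\Q_k$, the map $G_k=R_1\circ\dots\circ R_k$ is a homothety $S_Q$ of ratio $\lambda_k=2^{-(K-1)(t_k-3k)}$. Hence $\|DG_k-DG_{k-1}\|\le(K+1)\lambda_{k-1}$ and $\kappa(DG_k)<K$. The maps $G_k$ therefore converge in $C^1$ to a quasiconformal map $G$. Near any point outside $F$ the sequence is eventually constant, so $G$ is admissible with singular set $F$. It satisfies (1) by construction. The set $G(F)$ is covered by $4^{s_k}$ disks of radius $\lambda_kr_k=r_k^{\alpha(K)+o(1)}$, which gives (2).

Let $m_k$ be the $s_k$-th element of $B$, and $m_0=0$. As $B$ has density $1-d/2$, both $m_k$ and $m_{k+1}$ equal $(K_d+o(1))N_k$. Suppose that $x$ has denominator exactly $2^m$, where $m_k<m\le m_{k+1}$. Its two expansions share their first $m_k$ digits, so the jump segment at $x$ lies in one square of $\Q_k$. The images of all jump segments thus have total length at most
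\[\sum_k2^{m_{k+1}}K\lambda_kr_k,\qquad\text{where}\quad 2^{m_{k+1}}\lambda_kr_k=r_k^{\alpha(K)-K_d+o(1)}.\]
If $K>K_d^2$, then $\alpha(K)>K_d>d$. So the sum converges, and $\H^1(G(F))=0$ by (2).
\end{proof}

The strict inequality in the definition of admissibility leaves room to insert further copies of $G$.

\begin{lemm}\label{lemm:local}
Let $g$ be $K$-admissible with singular set $\Sigma$, and let $p\in(0,1)^2\setminus\Sigma$. There is $\Lambda$ with the following property. For every sufficiently small closed disk $D$ centered at $p$, there is a $K$-admissible map $\widetilde g$ with singular set $\Sigma$ that equals $g$ outside $D$, is $\Lambda$-Lipschitz on $D$, and is a similarity near $p$.
\end{lemm}

\begin{proof}
Use coordinates with $p=g(p)=0$, and write $Dg(0)=OP$ with $O$ a rotation and $P$ positive definite. First replace $g$ by $\chi OP+(1-\chi)g$, where $\chi$ is a standard cutoff scaled to $D$ and equal to $1$ near $0$. The derivative of this map on $D$ tends uniformly to $OP$ as $D$ shrinks. For small $D$ the new map is therefore injective on $D$ and has $\kappa<K$ there. As it agrees with $g$ near $\partial D$, it is admissible.

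Next, in the region where the map is linear, replace it by $z\mapsto OP^{\theta(\log|z|)}z$. Here $\theta$ is smooth, equals $0$ near $-\infty$, and increases to the value $1$, which it reaches well inside that region. The derivative is
\[OP^\theta\big(I+\theta'(\log P)\,zz^T/|z|^2\big).\]
If $\sup|\theta'|$ is small, this has positive determinant, $\kappa<K$, and norm at most $2\max\{1,\|P\|\}$. The formula defines a proper local diffeomorphism of the plane, hence a diffeomorphism, so the resulting map is again a homeomorphism.
\end{proof}

\section{Constructing the functions $f_n$}\label{sec:fn}

We run the following induction for $K=K_d$ and $K=K'$ simultaneously. Each choice asks only that something be small enough, so the same functions $f_n$ serve for both values.

Start with $f_0=\varphi$, $g_0=G$ and $\Sigma_0=F$. At every stage the following will hold.
\begin{itemize}
\item $f_n$ takes values in $[0,1]$, and $f_n-\varphi$ is a right-continuous step function with finitely many breaks, all at dyadic rationals in $(0,1)$.
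\item $g_n$ is $K$-admissible with singular set $\Sigma_n\supset\Gamma(f_n)$.
\item $\Sigma_n$ is covered by finitely many vertical translates of $F$, and $g_n(\Sigma_n)$ by finitely many similar copies of $G(F)$.
\end{itemize}
Suppose that stage $n-1$ is complete. Let $J_n>0$ be the size of the largest jump of $f_{n-1}$, attained at $x_n$. By compactness, $\wG(f_{n-1})$ has an open neighborhood $W_n$ whose vertical sections have diameter at most $2J_n$. For $n\ge2$ we take $W_n\subset W_{n-1}$, which condition (b) below permits.

\medskip
\noindent\textit{The new map.} Vertical lines meet $\Sigma_{n-1}$ in finite sets, so we may choose $p=(x_n,y_n)\notin\Sigma_{n-1}$ in the middle fifth of the jump segment. Let $\Lambda$ be given by Lemma \ref{lemm:local} for $g_{n-1}$ and $p$. Choose a small closed disk $D_n\subset(0,1)^2\setminus\Sigma_{n-1}$ centered at $p$ that meets $\wG(f_{n-1})$ only in its vertical diameter. We require that $\diam D_n$, $K\Lambda\diam D_n$ and $\diam g_{n-1}(D_n)$ be at most $2^{-n}$. Let $\widetilde g$ be the map given by the lemma.

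Let $T$ be the vertical translation taking $(x_n,\varphi(x_n))$ to $p$. Choose a square $Q\in\bigcup\Q_k$ containing $(x_n,\varphi(x_n))$, so small that $T\Delta(Q)\subset D_n$ and $\widetilde g$ is a similarity on $T\Delta(Q)$. Set
\[g_n=\widetilde g\circ T\circ G_Q\circ T^{-1},\qquad\Sigma_n=\Sigma_{n-1}\cup T(F\cap\Delta(Q)).\]
Then $g_n$ is $K$-admissible with singular set $\Sigma_n$. It equals $g_{n-1}$ outside $D_n$ and is $K\Lambda$-Lipschitz on $D_n$. Consequently,
\begin{equation}\label{eq:step}
\H^1\big(g_n(\wG(f_{n-1}))\big)\le\H^1\big(g_{n-1}(\wG(f_{n-1}))\big)+2^{-n}.
\end{equation}

\noindent\textit{The new function.} For a dyadic interval $I_n=[x_n,x_n+w)$ with $w\le2^{-n}$ and $x_n+w<1$, put
\[f_n=f_{n-1}+(y_n-f_{n-1}(x_n))\mathbf 1_{I_n}.\]

\begin{lemm}\label{lemm:choice}
If $w$ is small enough, then:
\begin{itemize}
\item[(a)] $f_n$ takes values in $[0,1]$, and $\Gamma(f_n|_{I_n})=T\Gamma(\varphi|_{I_n})\subset\Sigma_n$.
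\item[(b)] $\wG(f_n)\subset W_n$, and the jumps of $f_n$ at both ends of $I_n$ are at most $2J_n/3$.
\item[(c)] $\H^{d-1}(I_n\cap\varphi^{-1}(a))\le2^{-n-1}c_1$ for all $a\in\R$.
\item[(d)] For $K=K'$, we have $\H^1(g_n(\wG(f_n)))\le\H^1(g_{n-1}(\wG(f_{n-1})))+2^{1-n}$.
\end{itemize}
\end{lemm}

\begin{proof}
For small $w$, the function $f_{n-1}-\varphi$ is constant on $I_n$. So (a) follows from right continuity, and (c) follows from Lemma \ref{lemm:model}.

Let $V$ be the segment from $p$ to $(x_n,f_{n-1}(x_n))$. In passing from $\wG(f_{n-1})$ to $\wG(f_n)$, we delete $V\setminus\{p\}$ and the part over $(x_n,x_n+w]$, and we add two pieces. The first is the image under $T$ of the part of $\wG(\varphi)$ over $(x_n,x_n+w)$. It shrinks to $p$ as $w\to0$. The second is a vertical segment $V_w$ over $x_n+w$ whose endpoints converge to those of $V$. This proves (b).

On $T\Delta(Q)$, the map $g_n$ is a fixed similarity composed with $G\circ T^{-1}$. By Proposition \ref{prop:G}(3), the image of the first piece has length tending to $0$. Since $g_n$ is $C^1$, the length of $g_n(V_w)$ tends to that of $g_n(V)$. With \eqref{eq:step}, this gives (d).
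\end{proof}

Fixing such a $w$ completes the induction.

\begin{prop}\label{prop:limit}
The functions $f_n$ converge uniformly to a continuous function $f$. The maps $g_n$ converge uniformly to a $K$-quasiconformal map $g$, and $g=g_n$ on $\Sigma_n$.
\end{prop}

\begin{proof}
Step $n$ changes only the jumps at the ends of $I_n$, so $J_n$ is nonincreasing. Suppose that its limit $J$ is positive. Once $2J_n/3<J$, every step reduces the finite number of jumps of size at least $J$, which is absurd. Thus $J_n\to0$. For $m\ge n$ the graph of $f_m$ lies in $W_n$, so $|f_m-f_n|\le2J_n$. The uniform limit is continuous because the jumps tend to $0$. Finally, $|g_n-g_{n-1}|\le2^{-n}$, and $D_m\cap\Sigma_n=\emptyset$ for $m>n$.
\end{proof}

\section{Constructing the map in space}\label{sec:space}

This section is independent of the previous two. Write points of $\R^{n+1}$ as $x=(z,t)$, identify $\R^n$ with $\{t=0\}$, and let $e=e_{n+1}$. Constants $C$ depend only on $n$. All cubes are closed and parallel to the axes.

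\subsection{Packings and modifications}
A \textit{packing} of a convex body $T\subset\R^n$ is a countable family of convex bodies in the interior of $T$ that have disjoint interiors and cover almost all of $T$.

\begin{lemm}\label{lemm:pack}
(1) For $0<\gamma\le1/2$ and $0<\eta\le1$, every convex body $T$ has a packing by cubes $S$ such that $\diam S\le\eta\dist(S,\partial T)$ and
\[\sum(\diam S)^{n-\gamma}\le C\eta^{-1}(\diam T)^{n-\gamma}.\]
(2) For every $n$-dimensional convex polytope $O$, there are $\gamma\in(0,1/2]$ and a packing of the unit cube by homothetic copies $O'$ of $O$ with $\sum(\diam O')^{n-\gamma}<\infty$.
\end{lemm}

\begin{proof}
By convexity, the Whitney decomposition of the interior of $T$ has at most $C(\diam T/s)^{n-1}$ cubes of side $s$. Sum over dyadic $s$, and then subdivide each cube by a factor comparable to $1/\eta$. This proves (1).

For (2), place one copy of $O$ inside the unit cube. Split the remainder into finitely many convex polytopes and pack these using (1). The side lengths satisfy $\sum\ell_i^n<1$ and $\sum\ell_i^{n-1/2}<\infty$. By dominated convergence, $\sum\ell_i^{n-\gamma}<1$ for some $\gamma>0$. Repeat the construction in each of these cubes, indefinitely, and sum a geometric series.
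\end{proof}

Let $\Xi_j\subset\R^n$ be the set of vectors with $j$-th entry $\pm N$ and all other entries $\pm1$. If $0\le H\le I$ is a symmetric matrix and $\xi_j\in\Xi_j$, then $H+\sum_j\xi_j\xi_j^T=N^2I+O(N)$. We fix $N=N(n)$ so large that always
\begin{equation}\label{eq:gram}
\tfrac12N^2I\le H+\sum_{j=1}^n\xi_j\xi_j^T\le2N^2I.
\end{equation}
Let $O_j$ be the unit ball of the norm $\|z\|_{(j)}=N|z_j|+\sum_{i\ne j}|z_i|$. Fix $\gamma=\gamma(n)$ for which Lemma \ref{lemm:pack}(2) holds for $O_1,\dots,O_n$.

A \textit{box} is a cube $Q\subset\R^{n+1}$ centered on $\R^n$. Its side length is $\ell(Q)$ and its \textit{base} is $Q\cap\R^n$. A \textit{modification} of $Q$ consists of a bi-Lipschitz homeomorphism $\Psi$ of $\R^{n+1}$ and a family of boxes $Q_i$, called \textit{children}, such that:
\begin{itemize}
\item $\Psi$ is the identity outside $Q$ and is affine on each $Q_i$;
\item the bases of the $Q_i$ form a packing of the base of $Q$.
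\end{itemize}
We write $D_i\Psi$ for the linear part of $\Psi$ on $Q_i$. The modification has \textit{cost at most $M$} if $\Psi$ is $M$-bi-Lipschitz and
\[\sum_i(\ell(Q_i)/\ell(Q))^{n-\gamma}\le M.\]

Suppose that each child in turn has a modification $\Psi_i$ of cost at most $M'$. The $\Psi_i$ glue to an $M'$-bi-Lipschitz map $\Psi'$, as one sees by cutting a segment where it leaves the children containing its endpoints. Since $\Psi'(Q_i)=Q_i$, the map $\Psi\circ\Psi'$ with the grandchildren of $Q$ is a modification of $Q$ of cost at most $MM'$. In short, costs multiply under successive modifications.

\begin{lemm}\label{lemm:moves}
Let $L\ge2$. The box $Q=[-1,1]^{n+1}$, and hence after rescaling every box, has modifications of the following kinds.
\begin{itemize}
\item[(1)] \textit{Shrinking}, of cost at most $L^C$. One child is $(1-1/L)Q$, and $\Psi(x)=x/2$ on it.
\item[(2)] \textit{Tilting}, of cost at most $L^C$. Given $v\in\R^{n+1}$ with $|v|\le L$ and $v_{n+1}\ge1/L$, we have $D_i\Psi(z,t)=(z,0)+tv$ for all $i$.
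\item[(3)] \textit{Folding}, of cost at most $C$. Given $j$, each $D_i\Psi$ has the form $(z,t)\mapsto(z,t+\xi\cdot z)$ for some $\xi\in\Xi_j$.
\end{itemize}
\end{lemm}

\begin{proof}
We use maps $x\mapsto x+\psi(x)w$, where $\psi$ is $\Lambda$-Lipschitz and vanishes outside $Q$, and $1+\nabla\psi\cdot w\ge b$ almost everywhere for some $b\in(0,1]$. Such a map preserves each line parallel to $w$ and is increasing on it with slope at least $b$. It is therefore a homeomorphism with bi-Lipschitz constant at most $2(1+\Lambda|w|)/b$. Put $\rho(x)=\max\{0,1-|x|_\infty\}$, and let $\med$ denote the median of three numbers.

(1) For $1\le j\le n+1$ let
\[\psi_j=\med(-L\rho,x_j,L\rho),\qquad\Phi_j(x)=x-\tfrac12\psi_j(x)e_j.\]
Since $\rho$ is nonincreasing in $|x_j|$, we have $\partial_j\psi_j\le1$. So $\Phi_j$ is $CL$-bi-Lipschitz. On $(1-1/L)Q$ it halves the $j$-th coordinate. Thus $\Psi=\Phi_1\circ\dots\circ\Phi_{n+1}$ equals $x/2$ there.

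If $|t|\le1/2$, then $\psi_j(z,t)=\psi_j(z,0)$ for $j\le n$. If also $|t|\le1-|z|_\infty$, then $\psi_{n+1}(z,t)=t$. On the region where both inequalities hold, we therefore have $\Psi(z,t)=(P(z),t/2)$ for a map $P$ of the base. Each $\psi_j$ is formed by maxima and minima from at most $C$ affine functions. Hence the part of the base outside $(1-1/L)Q$ splits into at most $C$ convex polytopes on which $P$ is affine. Pack these by Lemma \ref{lemm:pack}(1) with $\eta=1$. The boxes over the resulting cubes lie in the region just described, and they are the remaining children.

(2) Take $\eta=1/(4L)$, $\psi=\med(-\eta\rho,t,\eta\rho)$ and $w=v-e$. Almost everywhere, $1+\nabla\psi\cdot w$ either equals $v_{n+1}$ or is at least $1/2$. Pack the base by Lemma \ref{lemm:pack}(1) with this $\eta$. On the corresponding boxes we have $|t|\le\eta\rho$, so that $\psi=t$.

(3) Pack the base by Lemma \ref{lemm:pack}(1) with $\eta=1/(4N+4n)$, and pack each resulting cube by copies of $O_j$ using Lemma \ref{lemm:pack}(2). On a copy $z_0+sO_j$ put $h(z)=s-\|z-z_0\|_{(j)}$, and put $h=0$ elsewhere. Then $h$ is $(N+n)$-Lipschitz and $0\le h(z)\le\rho(z,0)/4$. Take $\psi(x)=\min\{h(z),\rho(x)/2\}$ and $w=e$. Then $1+\partial_t\psi\ge1/2$, and $\psi(z,t)=h(z)$ for $|t|\le1/2$. Each copy of $O_j$ consists of $2^n$ simplices on which $\nabla h$ is a constant in $\Xi_j$. Packing these simplices by Lemma \ref{lemm:pack}(1) with $\eta=1$ gives the bases of the children.
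\end{proof}

\subsection{Undoing the distortion}

\begin{lemm}\label{lemm:restore}
Let $A$ be a linear map of $\R^{n+1}$ with $\kappa(A)\le\Lambda$, where $\Lambda\ge2$. Every box has a modification of cost at most $\Lambda^C$ such that $\kappa(A\,D_i\Psi)\le2$ for all $i$.
\end{lemm}

\begin{proof}
Normalize so that $\|A\|=1$. We make $2n+1$ successive modifications. On a current box, let $B$ be the linear part of $A$ composed with the modifications made so far. Let $H$ be the matrix of the quadratic form $z\mapsto|B(z,0)|^2$, and let $\nu$ be the unit normal to $B(\R^n)$ with $Be\cdot\nu>0$. Initially $\Lambda^{-2}I\le H\le I$.

For $j=1,\dots,n$, first tilt with $v=B^{-1}\nu$ and then fold with index $j$. Together these replace $B$ by
\[(z,t)\mapsto B(z,0)+(t+\xi_j\cdot z)\nu,\qquad\xi_j\in\Xi_j,\]
and so they replace $H$ by $H+\xi_j\xi_j^T$. Finally, tilt with $v=NB^{-1}\nu$. By \eqref{eq:gram}, all singular values now lie in $[N/\sqrt2,\sqrt2N]$.

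Throughout, $\Lambda^{-2}I\le H\le CI$, and the displayed formula gives $\|B\|\le C$ and $\|B^{-1}\|\le C\Lambda$. The vector $B^{-1}\nu$ thus has norm at most $C\Lambda$ and last coordinate $1/(Be\cdot\nu)\ge1/C$. So each of the $2n+1$ steps costs at most $\Lambda^C$.
\end{proof}

\begin{prop}\label{prop:block}
There is $\theta=\theta(n)>0$ such that for every $\varepsilon>0$ there is $M$ with the following property. If $\kappa(A)\le2$, then every box $Q$ has an $M$-bi-Lipschitz modification satisfying
\[\kappa(A\,D_i\Psi)\le2,\qquad\|D_i\Psi\|\,\ell(Q_i)\le\tfrac12\ell(Q),\qquad\sum_i\Big(\frac{\ell(Q_i)}{\ell(Q)}\Big)^{n-\theta}\le1+\varepsilon.\]
\end{prop}

\begin{proof}
Shrink with parameter $L$. The central child satisfies the first two conditions, and we leave it alone. On each other child, $\kappa(A\,D_i\Psi)\le L^C$, and we apply Lemma \ref{lemm:restore} there. The map is now $L^C$-bi-Lipschitz. Without changing it, subdivide the noncentral children by Lemma \ref{lemm:pack}(1) with $\eta=L^{-C}/2$. The first two conditions now hold for all children. The total cost is at most $L^{C_1}$, where $C_1$ depends only on $n$.

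The relative side lengths $\ell_i$ of the noncentral children satisfy $\sum\ell_i^n\le n/L$ and $\sum\ell_i^{n-\gamma}\le L^{C_1}$. Put $\tau=1/(2C_1+2)$ and $\theta=\tau\gamma$. By H\"older's inequality,
\[\sum\ell_i^{n-\theta}\le(n/L)^{1-\tau}L^{C_1\tau}\le nL^{-1/2}.\]
The central child contributes at most $1$, so it suffices to take $L$ large.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{prop:iterate}
Let $\beta>0$. There are $c>0$ and sets $E_k\subset[0,1]^n$, each a union of at most $2^{n\beta k}$ cubes, with $|[0,1]^n\setminus E_k|\le2^{-ck}$, such that the sets $E^m=\bigcap_{k\ge m}E_k$ have the following properties.
\begin{itemize}
\item[(1)] There is a quasiconformal map $g$ of $\R^{n+1}$ with $\dim_H g(E^m)\le n\beta$ for all $m$.
\item[(2)] For each $m$ there is a quasiconformal map $g^m$ of $\R^{n+1}$ such that $\dim_H g^m(E^m)\le n\beta$, and $\R^n\setminus E^m$ is a countable union of sets on which $g^m$ is Lipschitz.
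\end{itemize}
\end{prop}

\begin{proof}
Put $c=\beta\theta/2$, and use Proposition \ref{prop:block} with $1+\varepsilon=2^c$. Generation $0$ consists of the box with base $[0,1]^n$, and $g_0$ is the identity. Suppose that $g_k$ is affine with $\kappa\le2$ on each box of generation $k$. Modify each such box by Proposition \ref{prop:block}, with $A$ the linear part of $g_k$ there. Let $g_{k+1}$ be $g_k$ precomposed with these modifications, and let the children form generation $k+1$.

Each $g_k$ is bi-Lipschitz. On the boxes of generation $k$ we have $\kappa(Dg_{k+1})\le2M^2$ almost everywhere, and elsewhere $g_{k+1}=g_k$. So all $g_k$ are $2M^2$-quasiconformal. If $Q$ has generation $k$, then $g_l(Q)=g_k(Q)$ for $l\ge k$, and this set has diameter at most $C2^{-k}$. Hence $g_k$ converges uniformly to a quasiconformal map $g$ with $\diam g(Q)\le C2^{-k}$.

Call a box of generation $k$ \textit{large} if $\ell(Q)\ge2^{-\beta k}$, and let $E_k$ be the union of the bases of these boxes. There are at most $2^{n\beta k}$ of them, which gives (1). The bases of generation $k$ cover almost all of $[0,1]^n$. Summing over that generation gives
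\[|[0,1]^n\setminus E_k|\le2^{-\beta\theta k}\sum\ell(Q)^{n-\theta}\le2^{-\beta\theta k}2^{ck}=2^{-ck}.\]

For (2), repeat the construction with a stopping rule, in the spirit of \cite{Rom19}. If a box of generation at least $m$ is not large, make no further modification inside it. Call the resulting maps $g_k^m$ and their limit $g^m$. Children lie in the interior of their parent, so the large boxes containing a point of $E^m$ are nested and none of them is stopped. The same covers thus give $\dim_H g^m(E^m)\le n\beta$. Any other point $z\in\R^n$ lies in modified boxes of only finitely many generations. So $g^m(z)=g_k^m(z)$ for some $k$, and each $g_k^m$ is Lipschitz.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:plane}}
Let $f$ be the function in Proposition \ref{prop:limit}, and let $R=\limsup I_n$. Since $|I_n|\le2^{-n}$, we have $\dim_H R=0$ and $\dim_H(R\times[0,1])\le1$. At each $x\notin R$, the sequence $f_n(x)$ is eventually constant. Thus $[0,1]\setminus R$ splits into countably many Borel sets on which $f-\varphi$ is constant. Property (1) follows from Lemma \ref{lemm:model} and the translation invariance of $\H^d$.

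For every $a\in[0,1]$,
\[\varphi^{-1}(a)\setminus\bigcup_nI_n\ \subset\ f^{-1}(a)\ \subset\ \varphi^{-1}(a)\cup R\cup\bigcup_n\big(I_n\cap f_n^{-1}(a)\big).\]
Since $f_n-\varphi$ is constant on $I_n$, Lemma \ref{lemm:choice}(c) gives $c_1/2\le\H^{d-1}(f^{-1}(a))\le5c_1/2$. This is (2).

Take $K=K_d$. The part of $\Gamma(f)$ over $[0,1]\setminus R$ lies in $\bigcup\Sigma_n$, and $g(\Sigma_n)=g_n(\Sigma_n)$ has dimension at most $1$ by Proposition \ref{prop:G}(2). The set $\limsup D_n$ has dimension $0$, and so does its image, by H\"older continuity. At every other point $g$ agrees with one of the Lipschitz maps $g_n$. The rest of $g(\Gamma(f))$ is therefore contained in $\bigcup_ng_n(R\times[0,1])$. Hence the arc $g(\Gamma(f))$ has dimension $1$, which proves (3) for $K\ge K_d$.

For $K<K_d$, the lower bound in (3) is \eqref{eq:astala}. By the measurable Riemann mapping theorem, the map just constructed factors as $h_2\circ h_1$, with $h_1$ $K$-quasiconformal and $h_2$ $(K_d/K)$-quasiconformal \cite[Section I.4]{Leh}. Applying \eqref{eq:astala} to $h_2$ gives
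\[\frac1{\dim_H h_1(\Gamma(f))}-\frac12\ge\frac{K}{2K_d}=K\Big(\frac1d-\frac12\Big),\]
so $h_1$ attains the bound.

Finally take $K=K'$. By Proposition \ref{prop:G}(3) and Lemma \ref{lemm:choice}(d), the arcs $g_n(\wG(f_n))$ have bounded length. So the maps $x\mapsto g_n(x,f_n(x))$ have uniformly bounded variation, and their limit $x\mapsto g(x,f(x))$ has bounded variation. This proves (4). \qed

\subsection{Proof of Theorem \ref{thm:space}}
Take $\beta=\delta/n$ in Proposition \ref{prop:iterate}. The set $\bigcup_mE^m$ has full measure in $[0,1]^n$, and its image under $g$ has dimension at most $\delta$. To cover all of $\R^n$, run the same construction with all $\mathbb Z^n$-translates of the initial box as generation $0$. \qed

\subsection{Proof of Theorem \ref{thm:two}}
We begin with a sawtooth function like those in \cite{BHL,Rom24}, but with a growing number of teeth. Let $h_0(x)=x$, regarded as a single linear piece. To obtain $h_k$, replace each piece of $h_{k-1}$ by a zigzag with the same endpoints and $2k+1$ legs of equal width, each crossing the whole range of that piece. Then cut each leg into two equal pieces. The pieces of $h_k$ have width $w_k=2^{-k}\prod_{j\le k}(2j+1)^{-1}$, and their ranges are dyadic intervals of length $2^{-k}$. The $h_k$ converge uniformly to a continuous function $h$.

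Given $a\in[0,1]$, choose nested closed dyadic intervals $Y_k\ni a$ of length $2^{-k}$. Each piece with range $Y_{k-1}$ gives rise to $2k+1$ pieces with range $Y_k$. Dividing mass equally among their domains defines a probability measure $\nu_a$ on $h^{-1}(a)$, for which each such domain has mass $2^kw_k$. If $I$ is an interval with $w_k\le|I|<w_{k-1}$, then $\nu_a(I)\le3\cdot2^k|I|$. Since $w_k$ decays faster than any exponential,
\begin{equation}\label{eq:frostman}
\nu_a(I)\le C_s|I|^s\qquad\text{for all } s\in(0,1),\ a\in[0,1]\text{ and intervals }I.
\end{equation}

Apply Proposition \ref{prop:iterate} with $n=2$ and $\beta=1/4$; we may assume $c\le1$. To treat every level, we look for a direction in which every line has small intersection with $U_k=[0,1]^2\setminus E_k$. For $e\in S^1$, let $M_\delta u(e)$ be the supremum of the averages of $|u|$ over $1\times\delta$ rectangles with long side parallel to $e$. C\'ordoba's Kakeya maximal inequality (see \cite[Chapter 22]{Mat15}) states that
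\[\|M_\delta u\|_{L^2(S^1)}^2\le C\log(1/\delta)\,\|u\|_{L^2(\R^2)}^2,\qquad 0<\delta<1/2.\]
Let $u_k$ be the indicator function of the $4^{-k}$-neighborhood of $U_k$. As $E_k$ is a union of at most $2^k$ squares, $\|u_k\|_2^2\le2^{-ck}+C2^{-k}\le C2^{-ck}$. Hence $\sum_k2^{ck/2}(M_{4^{-k}}u_k(e))^2<\infty$ for almost every $e$. Fix such an $e$. The intersection of a line with $[0,1]^2$ is covered by two unit segments. So every line parallel to $e$ meets $U_k$ in length at most $2M_{4^{-k}}u_k(e)\le C2^{-ck/4}$, and this intersection consists of at most $2^k+1$ intervals.

Let $T$ be an orientation-preserving similarity of $\R^3$ that maps $[0,1]^2$ into itself and takes the horizontal direction to $e$. By \eqref{eq:frostman} and H\"older's inequality,
\[\nu_a\{x:T(x,a)\in U_k\}\le C_s'\,2^{k(1-s)}2^{-cks/4}\qquad\text{for all }a\in[0,1].\]
For $s$ close to $1$ this is summable in $k$. So there is $m$ such that the compact set
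\[X=\{x\in[0,1]:T(x,h(x))\in E^m\}\cup\{0,1\}\]
satisfies $\nu_a(X)\ge1/2$ for every $a$.

Let $f=h$ on $X$, and extend $f$ linearly over the complementary intervals. Then $f$ is continuous and $\nu_a(f^{-1}(a))\ge1/2$. By \eqref{eq:frostman}, every level set has dimension $1$. The slicing inequality \cite[Theorem 7.7]{Mat95} then gives $\dim_H\Gamma(f)=2$. The set $T\Gamma(f)$ is covered by $E^m$ and countably many segments. By Proposition \ref{prop:iterate}(2), the image of $\Gamma(f)$ under $g^m\circ T$ is covered by a set of dimension at most $1/2$ and countably many Lipschitz images of subsets of segments. So it has $\sigma$-finite length. \qed

\subsection{Proof of Theorem \ref{thm:minimal}}
Let $g$ be a quasisymmetric mapping of $\Gamma=\Gamma(f)$. For $z\in\Gamma$ write $D(z,r)=\diam g(\Gamma\cap B(z,r))$, where balls are closed. The following is a discrete form of the classical argument for products with an interval; compare \cite[Chapter 4]{MT}.

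\begin{lemm}\label{lemm:chain}
Let $q\ge1$ and $0<\varepsilon\le1/64$. Suppose that $\Gamma\cap B(z,r/4)$ contains $N$ points whose abscissas $x_i$ are $10\varepsilon r$-separated, and that each $x_i$ lies in an interval $I_i\subset[0,1]$ of length $\varepsilon r$ with $\osc_{I_i}f\ge r$. Then there is a $4\varepsilon r$-separated set $P\subset\Gamma\cap B(z,r/2)$ with
\[\sum_{p\in P}D(p,\varepsilon r)^q\ge cN\varepsilon^{q-1}D(z,r)^q,\]
where $c>0$ depends only on $q$ and $g$.
\end{lemm}

\begin{proof}
The set $f(I_i)$ contains an interval of length $r/8$ with endpoint $f(x_i)$. Choose heights in this interval spaced $4\varepsilon r$ apart and spanning at least $r/16$. At each height choose a point of $\Gamma$ over $I_i$. This gives a chain of at most $1/\varepsilon$ points in $B(z,r/2)$, with consecutive distances at most $5\varepsilon r$.

By quasisymmetry and the connectedness of $\Gamma$, consecutive points $p,p'$ satisfy $\dist(g(p),g(p'))\le CD(p,\varepsilon r)$, while the images of the two ends are at distance at least $cD(z,r)$. By the triangle and H\"older inequalities, the sum of $D(p,\varepsilon r)^q$ over the chain is at least $c\varepsilon^{q-1}D(z,r)^q$. Let $P$ be the union of the $N$ chains.
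\end{proof}

To prove (1), we may assume $d>1$. Fix $q\in(1,d)$. By regularity, a vertical strip of width $20\varepsilon r$ carries at most a proportion $C\varepsilon^{d-1}$ of the measure of $\Gamma\cap B(z,r/4)$. So this set contains $N\ge c\varepsilon^{1-d}$ points with $10\varepsilon r$-separated abscissas. Homogeneity and regularity give $|I|\le C(|I|+\osc_If)^d$. Hence, for fixed $\varepsilon$, the oscillation hypothesis of the lemma holds at every $z$ once $r$ is small. Taking $\varepsilon$ small, we obtain
\[\sum_{p\in P}D(p,\varepsilon r)^q\ge c\varepsilon^{q-d}D(z,r)^q\ge D(z,r)^q\]
for all $z\in\Gamma$ and all $r\le r_0$.

Starting from one ball of radius $r_0$, repeatedly replace $B(z,r)$ by the balls $B(p,\varepsilon r)$, $p\in P$. Divide the mass of each ball among its children in proportion to $D(p,\varepsilon r)^q$. This gives a probability measure $\mu$ on $\Gamma$ with $\mu(B(z,r))\le CD(z,r)^q$ for each ball of the construction. In particular $\mu$ has no atoms. If a subset $U$ of its support has more than one point, let $B(z,r)$ be the smallest ball of the construction containing $U$. Then $U$ meets two children, so $\diam U\ge2\varepsilon r$ and $D(z,r)\le C\diam g(U)$. Thus $\mu(U)\le C(\diam g(U))^q$, and $\dim_H g(\Gamma)\ge q$. This proves (1).

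For (2), let $\mathcal N(T)$ be the least number such that each set $\Gamma\cap B(z,R)$, with $z\in\Gamma$ and $R\le1$, can be covered by that many balls of radius $R/T$ centered on $\Gamma$. The Assouad dimension of $\Gamma$ is $s=\limsup_{T\to\infty}\log\mathcal N(T)/\log T$. Suppose that the Assouad dimension of $g(\Gamma)$ is less than some $q<s$. Then $q>1$, since $g(\Gamma)$ is an arc.

In Lemma \ref{lemm:chain}, each $g(p)$ is at distance at least $cD(p,\varepsilon r)$ from the other points of $g(P)$. Grouping the points by the dyadic size of $D(p,\varepsilon r)$ gives $\sum_PD(p,\varepsilon r)^q\le CD(z,r)^q$. So the hypotheses of the lemma force $N\le C\varepsilon^{1-q}$.

Fix $0<\tau<s-1$. For large $T$, put $r=4RT^{\tau-1}$ and $\varepsilon=T^{-\tau}/4$, so that $\varepsilon r=R/T$. Cover $\Gamma\cap B(z,R)$ by at most $CT$ columns over subintervals of $[0,1]$ of length $R/T$, with bounded overlap. The graph in the columns where $\osc f<r$ is covered by $CT^{1+\tau}$ balls of radius $R/T$. To treat the other columns, cover $\Gamma\cap B(z,R)$ by $\mathcal N(T^{1-\tau})$ balls of radius $r/4$. The part of $\Gamma$ in one such ball meets at most $C\varepsilon^{1-q}$ of these columns, and its intersection with each is covered by $C/\varepsilon$ balls of radius $R/T$. Therefore
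\[\mathcal N(T)\le CT^{1+\tau}+CT^{\tau q}\mathcal N(T^{1-\tau}).\]
This gives $s\le\max\{1+\tau,\ \tau q+(1-\tau)s\}<s$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:length}}
Suppose that $g(\Gamma(f))$ has finite length, and let $\alpha\ge1$. We first claim that if $X\subset\Gamma(f)$ and
\begin{equation}\label{eq:holder}
\dist(g(z),g(z'))\ge c|z-z'|^\alpha\qquad\text{for all }z,z'\in X,
\end{equation}
then $\dim_H X\le2-1/\alpha$. Indeed, let $X_1,\dots,X_N$ be the parts of $X$ in $N$ columns of equal width. Their images lie in nonoverlapping subarcs, so $\sum(\diam X_i)^\alpha\le C$. Hence $\sum\diam X_i\le CN^{1-1/\alpha}$, and $X$ is covered by $CN^{2-1/\alpha}$ squares of side $1/N$.

A quasisymmetric mapping of a bounded connected space has a H\"older continuous inverse \cite[Chapter 11]{Hei}. So \eqref{eq:holder} holds on all of $\Gamma(f)$ for some $\alpha$, and $d<2$.

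Now let $g$ be $K$-quasiconformal on $\R^2$. We may assume $K>1$. Fix $\alpha$ with $1+(K-1)(1-d/2)<\alpha<K$. Call a dyadic square $S$ of side $r\le1$ meeting $\Gamma(f)$ \textit{bad} if $|g(S)|\le r^{2\alpha}$. Astala's area distortion theorem \cite{Ast} gives $|g(U)|\ge c|U|^K$ for measurable subsets $U$ of a fixed bounded set. So the number $N$ of bad squares of side $r$ satisfies $c(Nr^2)^K\le Nr^{2\alpha}$, that is,
\[N\le Cr^{-d'},\qquad d'=\frac{2(K-\alpha)}{K-1}<d.\]
The points lying in infinitely many bad squares thus form a set of dimension less than $d$. By quasisymmetry, the rest of $\Gamma(f)$ is a countable union of sets satisfying \eqref{eq:holder}. Hence $d\le2-1/\alpha$. Letting $\alpha$ decrease, we get $1+(K-1)(1-d/2)\ge1/(2-d)$. This says that
\[K-1\ge\frac{2(d-1)}{(2-d)^2}=\frac{K_d^2-1}{2},\]
as claimed. \qed

\end{document}
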